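\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{asum}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\rv}{\mathbf r}
\newcommand{\av}{\mathbf a}
\newcommand{\jv}{\mathbf j}
\newcommand{\fv}{\mathbf F}
\newcommand{\alv}{\boldsymbol\alpha}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\glf}{\mathcal E^{\mathrm{GL}}}
\newcommand{\gle}{E^{\mathrm{GL}}}
\newcommand{\fxf}{\mathcal E^{\mathrm{fix}}}
\newcommand{\fxe}{E^{\mathrm{fix}}}
\newcommand{\dom}{\mathscr D}
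\newcommand{\pot}{\mathscr A}
\newcommand{\Hccc}{H_{\mathrm c3}}

\begin{document}

\title[Effects of the Induced Magnetic Field]{Effects of the Induced Magnetic Field in Superconductors of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ginzburg-Landau functional on an arbitrary bounded open set in dimension $d=2$ or $3$, in an arbitrary applied field. We prove that there is a constant $\kappa_d$, depending only on the dimension, such that for $\kappa\geq\kappa_d$ the normal state is a global minimizer if and only if it is linearly stable. The third critical field is thus given exactly by the linear problem, whatever the size, the topology and the boundary singularities of the sample. The constant $\kappa_d$ is characterized by a variational problem. It is sharp in the class of inhomogeneous samples and is strictly larger than Abrikosov's value $1/\sqrt2$. We also prove that neglecting the induced field changes the ground state energy by a relative error $O(\kappa^{-2}\log^2\kappa)$, uniformly in the sample and in the applied field, and that this rate is optimal. Applications to samples with corners and edges are given.
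\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A strong magnetic field drives a type-II superconductor into the normal state. When the field is lowered, superconductivity reappears at the \emph{third critical field} $\Hccc$. It does so first near the convex corners of the sample, then along its whole surface and finally, below the \emph{second critical field}, in the bulk. Since the works of Abrikosov \cite{Ab} and of Saint-James and de Gennes \cite{SJdG}, these fields have been computed by linearizing the Ginzburg-Landau (GL) equations around the normal state. The problem then reduces to the lowest eigenvalue of a magnetic Schr\"odinger operator.

This procedure ignores the field \emph{induced} by the superconducting currents, and it can give the wrong answer. A state of finite amplitude may screen the applied field and have negative energy while the normal state is still locally stable. This is what happens in type-I materials. For an infinite homogeneous sample the dividing value of the GL parameter is $\kappa=1/\sqrt2$. In this paper we show that there is also a dividing value that works for all samples at once.

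Measuring lengths in units of the penetration depth, the free energy of a sample $\Omega\subset\R^d$, $d\in\{2,3\}$, is
\begin{equation}\label{eq:glf}
\glf[\psi,\av]:=Q_\av[\psi]+\frac{\kappa^2}{2}\int_\Omega|\psi|^4+\int_{\R^d}|\curl\av|^2,
\end{equation}
where
\begin{equation}
Q_\av[\psi]:=\int_\Omega\left\{|(\nabla+i\fv+i\av)\psi|^2-V|\psi|^2\right\}.
\end{equation}
Here $\psi$ is the \emph{order parameter}, while $\fv$ and $\av$ are the \emph{applied} and the \emph{induced} magnetic potentials. A homogeneous material corresponds to $V=\kappa^2$, and a non-constant $V$ describes variations of the critical temperature. The \emph{normal state} $(\psi,\av)=(0,0)$ has zero energy.

\subsection{Setting: Arbitrary Samples}

We make no hypothesis on the boundary, on the topology or on the size of $\Omega$.

\begin{asum}[Sample]\mbox{}\\
A sample is a triple $(\Omega,\fv,V)$, where $\Omega\subset\R^d$ is a non-empty bounded open set, $\fv\in L^\infty(\Omega;\R^d)$ and $V\in L^\infty(\Omega;\R)$.
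\end{asum}

The functional is minimized over $\psi\in\dom:=H^1(\Omega;\C)\cap L^\infty(\Omega)$ and
\[
\av\in\pot:=\left\{\av\in H^1_{\rm loc}(\R^d;\R^d)\ \big|\ \nabla\av\in L^2(\R^d),\ \nabla\cdot\av=0\right\}.
\]
These restrictions do not change the infimum. Truncating $|\psi|$ at a large constant lowers the energy, and any $H^1_{\rm loc}$ potential with square integrable curl is gauge equivalent to an element of $\pot$. On $\pot$ one has $\|\nabla\av\|_2=\|\curl\av\|_2$.

We compare \eqref{eq:glf} with the functional with \emph{fixed magnetic field} $\fxf[\psi]:=\glf[\psi,0]$ and with its linearization, so we set
\begin{equation}
\gle:=\inf_{\dom\times\pot}\glf,\qquad \fxe:=\inf_{\dom}\fxf,\qquad \lambda:=\inf_{\psi\in\dom\setminus\{0\}}\frac{Q_0[\psi]}{\|\psi\|_2^2}.
\end{equation}
The number $\lambda$ is the bottom of the spectrum of $-(\nabla+i\fv)^2-V$ with Neumann conditions. The normal state is \emph{linearly stable} if $\lambda\geq0$. It is immediate that
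\begin{equation}\label{eq:trivial}
\gle\leq\fxe\leq0,\qquad\qquad \fxe=0\iff\lambda\geq0 .
\end{equation}

\subsection{Heuristics}

Suppose that $\lambda=0$ is an eigenvalue, with eigenfunction $u$. Let $w=|u|^2$ be its density and $\jv=\im(u^*(\nabla+i\fv)u)$ its current. If we take $\psi=tu$ and optimize over $\av$, the energy for small $t$ is
\begin{equation}\label{eq:landau}
t^4\left(\tfrac12\kappa^2\|w\|_2^2-\|\jv\|_{-1}^2\right)+O(t^6),
\end{equation}
where $\|\jv\|_{-1}^2$ is the energy of the magnetic field generated by $\jv$. In the lowest Landau level $\jv=\pm\frac12\nabla^\perp w$, and \eqref{eq:landau} changes sign at $\kappa=1/\sqrt2$.

In general, all we know is that $Q_0[gu]\geq0$ for every function $g$, that is,
\begin{equation}\label{eq:adm}
2\left|\int\jv\cdot\im(g^*\nabla g)\right|\leq\int w|\nabla g|^2 .
\end{equation}
In the plane we can write $\jv=\nabla^\perp\Phi$, and \eqref{eq:adm} follows from the pointwise bound $2|\Phi|\leq w$. This bound is the positivity of the \emph{cost function} used in \cite{CR,CG}. It fails in general, because $\Phi$ need not vanish at a vortex or inside a hole. We show that \eqref{eq:adm} nevertheless implies $\|\jv\|_{-1}\leq C\|w\|_2$, with $C$ depending only on $d$. This settles the sign of \eqref{eq:landau}.

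To handle states of finite amplitude, we remove the induced potential by a \emph{random} change of phase, which inserts vortices with mean density proportional to $\curl\av$. The mean energy cost of this operation turns out to be dual to the bound on $\|\jv\|_{-1}$. The same constant therefore governs the local and the global problem.

\subsection{Summary}

The results are stated in Section \ref{sec:main}. In Section \ref{sec:critical} we study the variational problem that defines $\kappa_d$. Section \ref{sec:lower} contains the replacement of the magnetic field and the energy lower bounds. The optimality statements and the applications to corners are proven in Section \ref{sec:other}. The Appendix collects the standard facts we use and two Gaussian computations.

\subsection{Notation}

We denote by $C$ finite constants depending only on $d$, by $\|\cdot\|_p$ the $L^p$ norm and by $\Ex$ the expectation. We set $\|\jv\|_{-1}:=\|(-\Delta)^{-1/2}\jv\|_{L^2(\R^d)}$ and $\lambda_-:=\max\{-\lambda,0\}$. The average of $f$ over a ball $B$ is $\langle f\rangle_B$, and $tB$ is the concentric ball with $t$ times the radius. For $g:\R^d\to\C^N$ we write $g^*\nabla g:=\sum_kg_k^*\nabla g_k$. The de Gennes constant is $\Theta_0\simeq0.59$.

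\section{Main Results}\label{sec:main}

\subsection{State of the art}

Giorgi and Phillips \cite{GP} proved that the normal state is the only solution in sufficiently large fields. The asymptotics of $\Hccc$ as $\kappa\to\infty$ was then derived in \cite{LP,HP}. The exact equality between the nonlinear and the linear critical fields is due to Fournais and Helffer, for smooth domains in the plane \cite{FH2} and in space \cite{FH3} (see also \cite{FH1}).

Bonnaillie-No\"el and Fournais \cite{BNF} obtained the same equality for curvilinear polygons. They assumed that the ground state energy $\mu(\beta)$ of the magnetic Laplacian in a sector of opening $\beta$ is below $\Theta_0$ at each corner. Kachmar and Sundqvist \cite{KS} have recently proven this for every $\beta\in(0,\pi)$. On the linear side, the ground state energy of three-dimensional corner domains is studied in \cite{BDP}, and its monotonicity in the field for the disc is proven by L\'ena and Sundqvist \cite{LS}.

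Below $\Hccc$, the energy in the surface regime was computed by Correggi and Rougerie \cite{CR} for smooth domains and by Correggi and Giacomelli \cite{CG} in the presence of corners. A necessary step in these works is the replacement of the total magnetic potential by the applied one (see \cite[Sect.~4.1]{CG}).

In these nonlinear results on $\Hccc$ and on the surface energy, the domain is fixed and $\kappa$ is large depending on the domain. The proofs use elliptic estimates with domain dependent constants, together with the concentration of $\psi$ in a small subset of $\Omega$. For a given material, that is, at fixed $\kappa$, they do not cover samples much larger than the penetration depth. As far as we know, neither the linear criterion nor the replacement of the field has been established uniformly in the sample.

\subsection{Onset of superconductivity and GL energy}

We call a pair $(w,\jv)$ \emph{admissible} if $0\leq w\in L^\infty(\R^d)$ and $\jv\in L^2(\R^d;\R^d)$ have compact support and \eqref{eq:adm} holds for all $g\in C^\infty(\R^d;\C)$. The critical GL parameter is
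\begin{equation}\label{eq:kd}
\boxed{\ \kappa_d:=\sqrt2\,\sup\left\{\frac{\|\jv\|_{-1}}{\|w\|_2}\ \Big|\ (w,\jv)\text{ admissible},\ w\neq0\right\}.\ }
\end{equation}

\begin{pro}[Critical parameter]\label{pro:kd}\mbox{}\\
It holds $\ \dfrac{5}{4\sqrt2}\leq\kappa_2\leq\kappa_3<+\infty$.
\end{pro}

\begin{teo}[Onset of superconductivity]\label{teo:onset}\mbox{}\\
Let $d\in\{2,3\}$.
\begin{enumerate}
\item[(i)] If $\kappa\geq\kappa_d$, then for every sample
\begin{equation}\label{eq:criterion}
\boxed{\ \gle=0\iff\lambda\geq0 .\ }
\end{equation}
\item[(ii)] If $\kappa>\kappa_d$, then for every sample
\begin{equation}\label{eq:comparable}
\frac{2\kappa^2}{\kappa^2-\kappa_d^2}\,\fxe\leq\gle\leq\fxe,
\end{equation}
and every configuration with $\glf[\psi,\av]\leq0$ satisfies
\begin{equation}\label{eq:amplitude}
\|\psi\|_4^2\leq\frac{2\lambda_-|\Omega|^{1/2}}{\kappa^2-\kappa_d^2}.
\end{equation}
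\item[(iii)] If $0<\kappa<\kappa_d$, there is a sample, with $\Omega$ a ball and $\fv,V$ smooth, such that $\lambda>0$ and $\gle<0$.
\end{enumerate}
\end{teo}

\begin{remark}[Order of the transition]\mbox{}\\
Raising the temperature replaces $V$ by $V-s$ and $\lambda$ by $\lambda+s$. For $\kappa>\kappa_d$, every sample in every applied field has therefore a single critical temperature, given by the linear problem. By \eqref{eq:amplitude}, minimizers tend to zero as this temperature is approached, and from there on the normal state is the only minimizer. So the transition is always continuous.
\end{remark}

\begin{remark}[Value of $\kappa_d$]\mbox{}\\
Since $5/(4\sqrt2)>1/\sqrt2$, part (iii) shows that Abrikosov's criterion can fail in type-II samples. Two questions are left open. First, we do not determine $\kappa_d$, and our upper bound on it is not explicit. Second, the samples in (iii) are inhomogeneous, and the best threshold for $V=\kappa^2$ in a uniform field may be smaller than $\kappa_d$.
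\end{remark}

For large $\kappa$, the two energies in \eqref{eq:comparable} agree to leading order.

\begin{teo}[GL energy]\label{teo:energy}\mbox{}\\
There exist $C$ and $\kappa_\star$, depending only on $d$, such that the following holds with $\varrho:=C\kappa^{-2}\log^2\kappa$. For every $\kappa\geq\kappa_\star$ and every sample,
\begin{equation}\label{eq:energy}
\boxed{\ (1+\varrho)\,\fxe\leq\gle\leq\fxe .\ }
\end{equation}
Moreover, if $\glf[\psi,\av]\leq\fxe$, in particular if $(\psi,\av)$ is a minimizer, then
\begin{equation}\label{eq:induced}
\|\curl\av\|_2^2\leq\varrho\,|\fxe|,
\end{equation}
and there is $\phi\in\dom$ such that
\begin{equation}\label{eq:density}
\fxf[\phi]\leq\fxe+\varrho\,|\fxe|,\qquad \left\||\phi|^2-|\psi|^2\right\|_2\leq\frac4\kappa\left\||\psi|^2\right\|_2 .
\end{equation}
\end{teo}

\begin{remark}[Optimality]\label{rem:optimal}\mbox{}\\
The rate $\kappa^{-2}\log^2\kappa$ in \eqref{eq:energy} cannot be improved, even for a homogeneous planar sample in a uniform field. This is shown in Section \ref{sec:opt}.
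\end{remark}

\begin{remark}[Magnetization]\mbox{}\\
For $V=\kappa^2$ one has $|\fxe|\leq\kappa^2|\Omega|/2$, so \eqref{eq:induced} gives $\|\curl\av\|_2\leq C|\Omega|^{1/2}\log\kappa$. In this mean square sense, the field induced by a ground state is at most of the order of the first critical field, whatever the shape of the sample and the applied field.
\end{remark}

\subsection{Samples with corners}

Let now $V=\kappa^2$ and $\Omega=R\omega$, where $\omega$ is a fixed shape and $R>0$. Let the applied field be uniform, with a fixed direction and intensity $h$. We denote by $\Lambda(B)$ the ground state energy of the magnetic Neumann Laplacian on $\omega$ with field intensity $B$.

\begin{cor}[Third critical field]\label{cor:hc3}\mbox{}\\
For every $\kappa\geq\kappa_d$ and every $R>0$, the set $\mathcal S:=\{h>0\mid\gle<0\}$ equals $\{h>0\mid\Lambda(R^2h)<R^2\kappa^2\}$. In particular:
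\begin{enumerate}
\item[(a)] if $\omega$ is a disc, then $\mathcal S$ is an interval $(0,\Hccc)$ for every $R$;
\item[(b)] if $\omega$ is a curvilinear polygon with angles $\beta_1,\dots,\beta_N\in(0,\pi)$, $N\geq1$, then $\mathcal S=(0,\Hccc)$ for $R\kappa$ large, and
\[
\Hccc=\frac{\kappa^2}{\min_j\mu(\beta_j)}\,(1+o(1))\qquad\text{as }R\kappa\to\infty;
\]
\item[(c)] if $\omega\subset\R^3$ is a corner domain in the sense of \cite{BDP}, for instance a polyhedron, then both $\sup\mathcal S$ and $\inf(\R^+\setminus\mathcal S)$ equal $\kappa^2\mu_\omega^{-1}(1+o(1))$ as $R\kappa\to\infty$. Here $\mu_\omega>0$ is the lowest ground state energy among the tangent cones of $\omega$, with unit field.
\end{enumerate}
\end{cor}

The limit $R\kappa\to\infty$ includes that of a large sample of a fixed material.

Next, let $\omega\subset\R^2$ be a simply connected curvilinear polygon with angles $\beta_1,\dots,\beta_N$ and boundary curvature $\mathfrak K$. Fix $1<b<\Theta_0^{-1}$, and set $h=b\kappa^2$ and $\eps:=(R^2h)^{-1/2}$. For $R=1$, it is proven in \cite[Thm.~2.1]{CG} that $\gle=\mathcal A_\eps+o(1)$ as $\eps\to0$, where
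\[
\mathcal A_\eps:=\frac{|\partial\omega|E^{\rm 1D}_\star}{\eps}-E_{\rm corr}\int_{\partial\omega}\mathfrak K+\sum_{j=1}^NE_{{\rm corner},\beta_j}
\]
and the constants, defined in \cite{CG}, depend only on $b$ and on the angles.

\begin{cor}[Surface and corner energies]\label{cor:corner}\mbox{}\\
As $\eps\to0$, uniformly in $\kappa\geq\kappa_\star$,
\[
\gle=\left(1+O(\kappa^{-2}\log^2\kappa)\right)\left(\mathcal A_\eps+o(1)\right).
\]
In particular, $\gle=\mathcal A_\eps+o(1)$ as long as $R\ll\kappa/\log^2\kappa$.
\end{cor}

\section{The Critical Parameter}\label{sec:critical}

In this Section we prove Proposition \ref{pro:kd}.

\subsection{Boundedness}

\begin{lem}[Admissible pairs]\label{lem:adm}\mbox{}\\
Let $(w,\jv)$ be admissible. Then $\nabla\cdot\jv=0$ in $\R^d$, $\int\jv=0$ and $\|\jv\|_{-1}<\infty$. For all real $p,q\in C^\infty(\R^d)$ and all $\av\in\pot$,
\begin{gather}
2\left|\int p\,\jv\cdot\nabla q\right|\leq\left(\int w|\nabla p|^2\right)^{1/2}\left(\int w|\nabla q|^2\right)^{1/2},\label{eq:bilinear}\\
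\left|\int\jv\cdot\av\right|\leq\|\jv\|_{-1}\|\curl\av\|_2 .\label{eq:pairing}
\end{gather}
\end{lem}

\begin{proof}
Taking $g=1+itq$ in \eqref{eq:adm} and letting $t\to0$, we get $\int\jv\cdot\nabla q=0$ for every smooth $q$. Linear functions $q$ give $\int\jv=0$. The Fourier transform of $\jv$ is thus smooth and vanishes at the origin, so $\|\jv\|_{-1}<\infty$.

For $g=tp+it^{-1}q$ we have $\im(g^*\nabla g)=2p\nabla q-\nabla(pq)$. Inserting this in \eqref{eq:adm} and optimizing over $t$ gives \eqref{eq:bilinear}.

Finally, choose $\av_n\in C_c^\infty$ with $\nabla\av_n\to\nabla\av$ in $L^2$. By Plancherel's theorem, $|\int\jv\cdot\av_n|\leq\|\jv\|_{-1}\|\nabla\av_n\|_2$. By Poincar\'e's inequality, $\av_n\to\av$ in $L^2_{\rm loc}$ up to additive constants. These constants do not contribute, since $\int\jv=0$, and \eqref{eq:pairing} follows.
\end{proof}

\begin{pro}[Bound on the current]\label{pro:current}\mbox{}\\
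Every admissible pair satisfies $\|\jv\|_{-1}\leq C\|w\|_2$.
\end{pro}

\begin{proof}
Set $m:=(M[w^{3/2}])^{2/3}$, where $M$ is the uncentered Hardy-Littlewood maximal operator, and $U_{kl}:=\partial_l(-\Delta)^{-1}j_k$. Then $\sum_{k,l}\|U_{kl}\|_2^2=\|\jv\|_{-1}^2<\infty$. We are going to bound the mean oscillation of $U_{kl}$ by $m$.

\emph{Step 1: local estimate.} Let $B$ be a ball and $p\in C^\infty_c(B)$ be real. Multiplying an affine function by a cut-off, we find $q\in C_c^\infty(2B)$ with $\nabla q=\mathbf e_k$ in $B$ and $|\nabla q|\leq C$. By \eqref{eq:bilinear} and H\"older's inequality,
\begin{equation}\label{eq:local}
\left|\int j_kp\right|\leq C\left(\int_{2B}w\right)^{1/2}\left(\int_Bw|\nabla p|^2\right)^{1/2}\leq C|B|\,\langle|\nabla p|^6\rangle_B^{1/6}\,\inf_Bm .
\end{equation}

\emph{Step 2: mean oscillation.} Let $B$ have center $\rv_0$ and radius $r$. Let $f\in C_c^\infty(B)$ be real, with $|f|\leq1$ and $\int f=0$. Then $\int U_{kl}f=-\int j_kp$, where $p:=\partial_l(-\Delta)^{-1}f$ is smooth. We have $|p|\leq Cr$, and the Calder\'on-Zygmund inequality gives $\|\nabla p\|_6\leq C|B|^{1/6}$. Since $f$ has zero mean,
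\[
|p(\rv)|+|\rv-\rv_0||\nabla p(\rv)|\leq C\,r^{d+1}|\rv-\rv_0|^{-d}\qquad\text{outside }2B .
\]
Set $B_n:=2^{n+2}B$. Take a smooth partition of unity $1=\sum_{n\geq0}\chi_n$, with $\chi_n\in C_c^\infty(B_n)$, $|\nabla\chi_n|\leq C2^{-n}/r$, and $\chi_n=0$ in $2^nB$ for $n\geq1$. The bounds on $p$ yield
\[
\langle|\nabla(\chi_np)|^6\rangle_{B_n}^{1/6}\leq C\,2^{-n(d+1)}\qquad\text{for all }n\geq0 .
\]
Applying \eqref{eq:local} to $\chi_np$ in $B_n$ and summing over $n$, we obtain
\[
\left|\int U_{kl}f\right|\leq C\sum_{n\geq0}2^{nd}|B|\,2^{-n(d+1)}\inf_{B_n}m\leq C|B|\inf_Bm .
\]
The supremum of the left-hand side over $f$ is $\inf_{c\in\R}\int_B|U_{kl}-c|$. Hence the sharp maximal function satisfies $U_{kl}^\#\leq Cm$.

\emph{Step 3: conclusion.} By the Fefferman-Stein and Hardy-Littlewood inequalities \eqref{eq:FS},
\[
\|U_{kl}\|_2\leq C\|m\|_2=C\|M[w^{3/2}]\|_{4/3}^{2/3}\leq C\|w^{3/2}\|_{4/3}^{2/3}=C\|w\|_2 .\qedhere
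\]
\end{proof}

Thus $\kappa_d<\infty$, and every admissible pair, including those with $w=0$, satisfies
\begin{equation}\label{eq:sharp}
\sqrt2\,\|\jv\|_{-1}\leq\kappa_d\|w\|_2 .
\end{equation}

\subsection{Lower bound}

\begin{proof}[Proof of Proposition \ref{pro:kd}]
It remains to bound $\kappa_d$ from below. Let $d=2$ and $L>0$. In polar coordinates $(r,\vartheta)$, set
\[
w:=\min\{1,r^{-1}\}\,\mathbf 1_{\{r<e^L\}},\qquad \Phi:=\tfrac58\left(\min\{1,r^{-1}\}-e^{-L}\right)_+,\qquad \jv:=\nabla^\perp\Phi .
\]
Write $s=\log r$ and $g=\sum_kG_k(s)e^{ik\vartheta}$. Then \eqref{eq:adm} follows if, for every integer $k\neq0$ and $G=G_k$,
\begin{equation}\label{eq:modes}
\int_{-\infty}^0\left(|G'|^2+k^2|G|^2\right)+\int_0^Le^{-s}\left(|G'|^2+k^2|G|^2\right)\geq\frac54|k|\int_0^Le^{-s}|G|^2 .
\end{equation}
The first integral is at least $|k||G(0)|^2$, because $G(-\infty)=0$. An integration by parts gives
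\[
\int_0^Le^{-s}|G'|^2=\int_0^Le^{-s}\left|G'-\tfrac12G\right|^2+\frac14\int_0^Le^{-s}|G|^2+\frac12\Big[e^{-s}|G|^2\Big]_0^L .
\]
Since $k^2+\frac14-\frac54|k|=(|k|-1)(|k|-\frac14)\geq0$, \eqref{eq:modes} holds, and $(w,\jv)$ is admissible. As $L\to\infty$,
\[
\|w\|_2^2=2\pi L+O(1),\qquad \|\jv\|_{-1}^2=\|\Phi\|_2^2=\tfrac{25}{64}\,2\pi L+O(1).
\]
Therefore $\kappa_2\geq5\sqrt2/8=5/(4\sqrt2)$.

Finally, let $(w,\jv)$ be any planar admissible pair. The pair $(w,(\jv,0))\mathbf 1_{\{|r_3|<T\}}$ is admissible in $\R^3$, as one sees by integrating \eqref{eq:adm} over $r_3$. By Plancherel's theorem, its two squared norms are $2T\|w\|_2^2$ and $2T\|\jv\|_{-1}^2(1+o(1))$ as $T\to\infty$. Hence $\kappa_3\geq\kappa_2$.
\end{proof}

\section{Proof of the Energy Lower Bounds}\label{sec:lower}

Given a configuration $(\psi,\av)$, we construct a trial state for $\fxf$ with almost the same density. We proceed in three steps.
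\begin{itemize}
\item We approximate $\av$ by a potential $\im(g^*\nabla g)$, where $g$ is vector valued and has controlled energy (Section \ref{sec:repr}).
\item We remove this potential by multiplying $\psi$ by a random function built from $g$ (Section \ref{sec:repl}).
\item We absorb the error in the quartic and magnetic terms of the energy (Section \ref{sec:compl}).
\end{itemize}

\subsection{Representation of the induced potential}\label{sec:repr}

In the plane, the next lemma writes the induced field, approximately, as a sum of Jacobians. It is close to a theorem of Hyt\"onen \cite{Hy} on the span of Jacobians in $L^p$, which is also proven by duality and oscillation estimates and goes back to a question in \cite{CLMS}. Here we need a weighted version, valid also for $d=3$, with the constant \eqref{eq:kd}.

\begin{lem}[Representation of $\av$]\label{lem:repr}\mbox{}\\
Let $\psi\in\dom$, $\av\in\pot$ and $\delta>0$. There exist $N$ and $g\in C^\infty(\R^d;\C^N)$ such that
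\[
\|\av-\im(g^*\nabla g)\|_{L^2(\Omega)}\leq\delta,\qquad \int_\Omega|\psi|^2|\nabla g|^2\leq\sqrt2\,\kappa_d\|\curl\av\|_2\|\psi\|_4^2+\delta .
\]
\end{lem}

\begin{proof}
Let $w:=|\psi|^2\mathbf 1_\Omega$ and $t_0:=\sqrt2\kappa_d\|\curl\av\|_2\|w\|_2$. Consider the subset of $L^2(\Omega;\R^d)\times\R$
\[
\mathscr C:=\left\{\left(\im(g^*\nabla g),t\right)\ \Big|\ N\geq1,\ g\in C^\infty(\R^d;\C^N),\ t\geq\textstyle\int w|\nabla g|^2\right\}.
\]
It is a convex cone, because we can multiply a map $g$ by a constant and we can concatenate two maps. We have to show that $(\av,t_0)\in\overline{\mathscr C}$.

Suppose not. By the Hahn-Banach theorem, there are $\jv\in L^2(\Omega;\R^d)$, which we extend by zero, and $s\in\R$ such that
\[
\int\jv\cdot\alv\leq st\quad\text{for all }(\alv,t)\in\mathscr C,\qquad\qquad\int\jv\cdot\av>st_0 .
\]
Since $(0,1)\in\mathscr C$, we have $s\geq0$. Applying the first inequality to a scalar function $g$ and to $g^*$, we see that $(2sw,\jv)$ is admissible. Then \eqref{eq:pairing} and \eqref{eq:sharp} give
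\[
\int\jv\cdot\av\leq\sqrt2\,\kappa_d\,s\,\|w\|_2\|\curl\av\|_2=st_0,
\]
which is a contradiction.
\end{proof}

\subsection{Replacement of the magnetic field}\label{sec:repl}

The construction below uses two known ideas. Connections can be realized by unit vectors in a Hilbert space \cite{NR}, and a constant field can be shifted by coupling to the ground state of an oscillator, in the spirit of \cite{Be}. We implement them through the Gaussian entire function (see \cite{HKPV}).

Let $X$ be a standard complex Gaussian variable. We use maps $P:\C\to\C$ such that $P(e^{i\vartheta}\zeta)=e^{i\vartheta}P(\zeta)$ and $\Ex|P(X)|^2=1$. To such a map we attach the two numbers
\[
\gamma:=\Ex\,\|\mathrm dP(X)\|^2,\qquad \nu:=\Ex\left(|P(X)|^2-1\right)^2,
\]
where $\|\mathrm dP\|$ is the operator norm of the real differential. We need two choices:
\begin{align}
P(\zeta)&=\zeta, &&\gamma=\nu=1;\label{eq:P1}\\
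P(\zeta)&=\frac{c\,\zeta}{\sqrt{|\zeta|^2+\kappa^{-2}}}, &&\gamma\leq2\log(1+\kappa^2),\quad\nu\leq4\kappa^{-2}.\label{eq:P2}
\end{align}
In \eqref{eq:P2}, $\kappa\geq2$ and $c$ is the normalization constant. The bounds on $\gamma$ and $\nu$ are proven in Lemma \ref{lem:P}.

\begin{pro}[Replacement of the magnetic field]\label{pro:repl}\mbox{}\\
Let $\psi\in\dom$, $\av\in\pot$ and $\delta>0$, and let $P$ be given by \eqref{eq:P1} or \eqref{eq:P2}. There is a random function $\phi\in\dom$ such that
\begin{gather}
\Ex|\phi|^2=|\psi|^2,\qquad\Ex\left(|\phi|^2-|\psi|^2\right)^2=\nu|\psi|^4\qquad\text{a.e. in }\Omega,\label{eq:moments}\\
\Ex\,Q_0[\phi]\leq Q_\av[\psi]+\sqrt2\,\kappa_d\gamma\,\|\curl\av\|_2\|\psi\|_4^2+\delta .\label{eq:repl}
\end{gather}
\end{pro}

\begin{proof}
Let $g\in C^\infty(\R^d;\C^N)$ and $\alv:=\im(g^*\nabla g)$. Take independent standard complex Gaussians $\xi_{\mathbf n}$, $\mathbf n\in\mathbb N_0^N$, and set
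\begin{equation}\label{eq:gaf}
f(z):=\sum_{\mathbf n}\xi_{\mathbf n}\frac{z^{\mathbf n}}{\sqrt{\mathbf n!}},\qquad X(\rv):=e^{-|g(\rv)|^2/2}f(g(\rv)),\qquad \phi:=P(X)\psi .
\end{equation}
Almost surely $f$ is entire on $\C^N$, so $X$ is smooth and $\phi\in\dom$. Differentiating, we find
\[
Y:=(\nabla-i\alv)X=\sum_{k=1}^N\eta_k\nabla g_k,\qquad \eta_k:=e^{-|z|^2/2}\left(\partial_kf(z)-z_k^*f(z)\right)\Big|_{z=g(\rv)} .
\]
By Lemma \ref{lem:gaf}, at each point $\rv$ the variables $X,\eta_1,\dots,\eta_N$ are independent standard complex Gaussians. This gives \eqref{eq:moments}. It also shows that $Y(\rv)$ is centered and independent of $X(\rv)$, with $\Ex|Y|^2=|\nabla g|^2$.

The symmetry of $P$ implies $\mathrm dP(\zeta)[i\zeta]=iP(\zeta)$. Hence $(\nabla-i\alv)P(X)=\mathrm dP(X)[Y]$, where $\mathrm dP$ acts on each component, and
\[
(\nabla+i\fv)\phi=P(X)\,(\nabla+i\fv+i\alv)\psi+\psi\,\mathrm dP(X)[Y].
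\]
For given $X(\rv)$, the last term is real linear in $Y(\rv)$, so its conditional mean is zero. The cross term in the square therefore has zero expectation, and
\[
\Ex|(\nabla+i\fv)\phi|^2\leq|(\nabla+i\fv+i\alv)\psi|^2+\gamma|\psi|^2|\nabla g|^2 .
\]
Integrating over $\Omega$ and using \eqref{eq:moments} for the term containing $V$, we get
\[
\Ex\,Q_0[\phi]\leq Q_{\alv}[\psi]+\gamma\int_\Omega|\psi|^2|\nabla g|^2 .
\]
Since $\psi$ is bounded, $Q_{\alv}[\psi]$ depends continuously on $\alv\in L^2(\Omega)$. So \eqref{eq:repl} follows by choosing $g$ as in Lemma \ref{lem:repr}, with a small enough error.
\end{proof}

\subsection{Completion of the lower bounds}\label{sec:compl}

For a configuration $(\psi,\av)$ we write $x:=\|\curl\av\|_2$ and $y:=\|\psi\|_4^2$, so that $\glf[\psi,\av]=Q_\av[\psi]+\frac12\kappa^2y^2+x^2$. By \eqref{eq:moments}, $\Ex\|\phi\|_4^4=(1+\nu)y^2$. Hence, for every $\sigma>0$,
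\begin{equation}\label{eq:master}
\frac{\fxe}{\sigma}\leq\frac1\sigma\,\Ex\,\fxf[\sqrt\sigma\phi]\leq Q_\av[\psi]+\sqrt2\,\kappa_d\gamma\,xy+\frac{\sigma\kappa^2}{2}(1+\nu)y^2+\delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:onset} (i) and (ii)]
We use the choice \eqref{eq:P1}. Since $Q_0[\phi]\geq\lambda\|\phi\|_2^2$, letting $\delta\to0$ in \eqref{eq:repl} gives $Q_\av[\psi]\geq\lambda\|\psi\|_2^2-\sqrt2\kappa_d\,xy$. Therefore
\begin{equation}\label{eq:coercive}
\glf[\psi,\av]\geq\lambda\|\psi\|_2^2+\frac{\kappa^2-\kappa_d^2}{2}\,y^2+\left(x-\frac{\kappa_d}{\sqrt2}\,y\right)^2 .
\end{equation}
If $\kappa\geq\kappa_d$ and $\lambda\geq0$, the right-hand side is non-negative. Together with \eqref{eq:trivial}, this proves (i).

The bound \eqref{eq:amplitude} follows from \eqref{eq:coercive} and $\|\psi\|_2^2\leq|\Omega|^{1/2}y$. Finally, \eqref{eq:master} and the inequality $\sqrt2\kappa_d\,xy\leq x^2+\frac12\kappa_d^2y^2$ give
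\[
\frac{\fxe}\sigma\leq\glf[\psi,\av]-\left(\frac{\kappa^2-\kappa_d^2}{2}-\sigma\kappa^2\right)y^2 .
\]
The choice $\sigma=(\kappa^2-\kappa_d^2)/(2\kappa^2)$ yields \eqref{eq:comparable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:energy}]
We use the choice \eqref{eq:P2} and set
\[
K:=2+4\kappa_d^2\log^2(1+\kappa^2)\leq C\log^2\kappa .
\]
Let $\kappa_\star\geq2$ be such that $K\leq\kappa^2/8$ for $\kappa\geq\kappa_\star$. Since $\sqrt2\kappa_d\gamma\,xy\leq\frac12x^2+\kappa_d^2\gamma^2y^2$ and $\nu\kappa^2/2\leq2$, for $0<\sigma\leq1$ the bound \eqref{eq:master} implies
\begin{equation}\label{eq:master2}
\frac{\fxe}{\sigma}\leq\frac1\sigma\,\Ex\,\fxf[\sqrt\sigma\phi]\leq\glf[\psi,\av]-\frac{x^2}2-\left(\frac{(1-\sigma)\kappa^2}{2}-K\right)y^2+\delta .
\end{equation}

Take first $\sigma=1-2K/\kappa^2\geq3/4$, for which $\sigma^{-1}\leq1+3K/\kappa^2$. Letting $\delta\to0$, we get
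\[
\glf[\psi,\av]\geq\left(1+3K\kappa^{-2}\right)\fxe+\tfrac12x^2 .
\]
This proves \eqref{eq:energy} and \eqref{eq:induced}.

Now assume $\glf[\psi,\av]\leq\fxe$. With $\sigma=1/2$, \eqref{eq:master2} gives $y^2\leq8|\fxe|/\kappa^2$. If $\fxe=0$, then $\psi=0$ and we take $\phi=0$. Otherwise we take $\sigma=1$ and $\delta=K|\fxe|/\kappa^2$, and obtain
\[
\Ex\left(\fxf[\phi]-\fxe\right)\leq\frac{9K}{\kappa^2}|\fxe|,\qquad \Ex\left\||\phi|^2-|\psi|^2\right\|_2^2\leq\frac{4y^2}{\kappa^2}.
\]
Both random variables are non-negative. By Markov's inequality, with probability at least $1/3$ neither exceeds three times its bound. Any such realization satisfies \eqref{eq:density} with $\varrho\geq27K/\kappa^2$.
\end{proof}

\begin{remark}[Boundary conditions]\mbox{}\\
The proofs only multiply $\psi$ by smooth random functions whose squared modulus has mean one at every point. Hence Theorem \ref{teo:onset} (i)--(ii) and Theorem \ref{teo:energy} hold, with the same constants, under Dirichlet conditions. They also hold if $\Omega$ is Lipschitz and a de Gennes term $\int_{\partial\Omega}v|\psi|^2$, with $v$ real and bounded, is added to $Q_\av$.
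\end{remark}

\section{Other Proofs}\label{sec:other}

\subsection{Optimality}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{teo:onset} (iii)]
Since $\kappa<\kappa_d$, there is an admissible pair with $2\|\jv\|_{-1}^2>\kappa^2\|w\|_2^2$. Condition \eqref{eq:adm} is preserved by translations and by averaging. After a mollification we may thus assume that $w$ and $\jv$ are smooth.

Let $\Omega$ be an open ball containing both supports, and let $u:=\sqrt{w+\delta}$. We take $\delta>0$ so small that
\begin{equation}\label{eq:gap}
\|\jv\|_{-1}^2>\tfrac12\kappa^2\|u\|_{L^4(\Omega)}^4 .
\end{equation}
Define $\fv:=\jv/u^2$ and $V:=|\fv|^2-\Delta u/u$. Since $u$ is constant near $\partial\Omega$, an integration by parts gives, for every smooth $g$,
\[
Q_0[gu]=\int_\Omega\left\{u^2|\nabla g|^2+2\jv\cdot\im(g^*\nabla g)\right\}\geq0,
\]
with equality for $g=1$. Hence $\lambda=0$.

The potential $\av_0:=(-\Delta)^{-1}\jv$ belongs to $\pot$, and $\int\jv\cdot\av_0=\|\curl\av_0\|_2^2=\|\jv\|_{-1}^2$. Therefore
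\[
\glf[tu,-t^2\av_0]=t^4\left(\tfrac12\kappa^2\|u\|_{L^4(\Omega)}^4-\|\jv\|_{-1}^2\right)+t^6\int_\Omega u^2|\av_0|^2 .
\]
By \eqref{eq:gap}, this is negative for some $t>0$. It stays negative if we replace $V$ by $V-s$ with $s>0$ small, and then $\lambda=s>0$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:optimal}]
Let $\Omega$ be a square of side $R$, with $V=\kappa^2$ and uniform applied field $h$. It is known \cite{FK,Ka} that $\fxe/R^2\to\kappa^2e(h/\kappa^2)$ as $R\to\infty$, where the bulk energy satisfies
\[
e(b)=-\tfrac12+\tfrac12b|\log b|\,(1+o(1))\qquad\text{as }b\to0^+ .
\]
On the other hand, choose $\av\in\pot$ with $\curl\av=-h\mathbf 1_\Omega$. Then $\fv+\av=\nabla\chi$ in $\Omega$ for some $\chi$, and the trial state $\psi=e^{-i\chi}$ gives $\gle\leq(h^2-\frac12\kappa^2)R^2$. For $h=\frac12\log\kappa$ we conclude that
\[
\liminf_{R\to\infty}\frac{\fxe-\gle}{|\fxe|}\geq\frac{\log^2\kappa}{2\kappa^2}\,(1+o(1))\qquad\text{as }\kappa\to\infty.\qedhere
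\]
\end{proof}

\subsection{Samples with corners}

\begin{proof}[Proof of Corollary \ref{cor:hc3}]
By scaling, $\lambda=R^{-2}\Lambda(R^2h)-\kappa^2$, so the first claim is \eqref{eq:criterion}. The function $\Lambda$ is continuous and $\Lambda(0)=0$. Statements (a), (b) and (c) then follow, respectively, from these known results:
\begin{itemize}
\item for the disc, $\Lambda$ is strictly increasing \cite{LS} and $\Lambda(B)/B\to\Theta_0$ \cite{FH1};
\item for a curvilinear polygon with all $\beta_j\in(0,\pi)$ and $\mu(\beta_j)<\Theta_0$, $\Lambda$ is strictly increasing for large $B$ and $\Lambda(B)/B\to\min_j\mu(\beta_j)$ \cite{BNF}; the condition $\mu(\beta_j)<\Theta_0$ holds by \cite{KS};
\item for a three-dimensional corner domain, $\Lambda(B)/B\to\mu_\omega$ \cite{BDP}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:corner}]
In two dimensions, $\fxe$ is invariant under the change $(R,\kappa,h)\mapsto(1,R\kappa,R^2h)$. It thus depends only on $\omega$, $b$ and $\eps$. For $R=1$ we have $\kappa^{-2}=b\eps^2$, and \eqref{eq:energy} together with \cite[Thm.~2.1]{CG} gives
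\[
\fxe=\mathcal A_\eps+o(1)+O(\eps\log^2\eps)=\mathcal A_\eps+o(1).
\]
For general $R$ we apply \eqref{eq:energy} once more. The last claim follows because $\mathcal A_\eps=O(R\kappa)$.
\end{proof}

\appendix

\section{Technical Estimates}

\subsection{Maximal functions}

The maximal and the sharp maximal function of $f$ are
\[
M[f](\rv):=\sup_{B\ni\rv}\langle|f|\rangle_B,\qquad f^\#(\rv):=\sup_{B\ni\rv}\big\langle|f-\langle f\rangle_B|\big\rangle_B .
\]
We used the following classical inequalities \cite[Chpts.~I and IV]{St}, valid whenever $f$ belongs to the Lebesgue space in question:
\begin{equation}\label{eq:FS}
\|M[f]\|_{4/3}\leq C\|f\|_{4/3},\qquad\|f\|_2\leq C\|f^\#\|_2,\qquad\|\nabla^2(-\Delta)^{-1}f\|_6\leq C\|f\|_6 .
\end{equation}

\subsection{Gaussian estimates}

\begin{lem}\label{lem:gaf}
Let $f$ be as in \eqref{eq:gaf} and $z\in\C^N$. Then $e^{-|z|^2/2}f(z)$ and $e^{-|z|^2/2}(\partial_kf(z)-z_k^*f(z))$, $k=1,\dots,N$, are independent standard complex Gaussians.
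\end{lem}

\begin{proof}
These variables are complex linear combinations of the $\xi_{\mathbf n}$, so it suffices to check that they are orthonormal. Differentiating $\Ex f(z)f(z')^*=\exp\sum_kz_kz_k'^*$ and setting $z'=z$, we get
\[
\Ex|f|^2=e^{|z|^2},\qquad\Ex\,\partial_kf\,f^*=z_k^*e^{|z|^2},\qquad\Ex\,\partial_kf\,(\partial_lf)^*=(\delta_{kl}+z_k^*z_l)e^{|z|^2}.
\]
Hence $\partial_kf-z_k^*f$ is orthogonal to $f$, and $\Ex(\partial_kf-z_k^*f)(\partial_lf-z_l^*f)^*=\delta_{kl}e^{|z|^2}$.
\end{proof}

\begin{lem}\label{lem:P}
For $\kappa\geq2$, the map \eqref{eq:P2} satisfies $\gamma\leq2\log(1+\kappa^2)$ and $\nu\leq4\kappa^{-2}$.
\end{lem}

\begin{proof}
Let $\tau:=\kappa^{-2}\leq1/4$. The variable $S:=|X|^2$ has density $e^{-s}$ on $\R^+$. By an integration by parts and Jensen's inequality,
\[
\Ex\frac1{S+\tau}=\Ex\log\left(1+\frac S\tau\right)\leq\log\left(1+\frac1\tau\right).
\]
Since $\tau\log(1+1/\tau)$ is increasing in $\tau$, we get
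\[
c^{-2}=1-\Ex\frac{\tau}{S+\tau}\geq1-\tfrac14\log5>\tfrac12 .
\]
The singular values of $\mathrm dP(X)$ are $c(S+\tau)^{-1/2}$ and the smaller $c\,\tau(S+\tau)^{-3/2}$, which gives the bound on $\gamma$. Finally, $\nu$ is the variance of $|P(X)|^2=c^2-c^2\tau/(S+\tau)$, so
\[
\nu\leq c^4\int_0^\infty\frac{\tau^2\,\mathrm ds}{(s+\tau)^2}=c^4\tau\leq4\tau .\qedhere
\]
\end{proof}

\end{document}
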